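\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\lo}{\mathrm{O}}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\De}{\Delta}
\newcommand{\dinf}{D_{\mathrm{inf}}}
\newcommand{\mut}{\tilde{\mu}}
\newcommand{\xb}{\bar{x}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eL}{\mathcal{L}}
\newcommand{\regret}{\mathrm{Regret}}
\newcommand{\idx}[1]{\mathbf{1}\!\left[#1\right]}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Averaging over the Threshold Simplifies the Analysis of\\
Thompson Sampling for Gaussian Bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
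For normal rewards with unknown means and variances, the regret of Thompson sampling (TS) is sensitive to the prior. Honda and Takemura proved that the prior $(\si^2)^{-1-\al}$ is asymptotically optimal for $\al<0$, and that optimality fails for $\al\ge0$ in a two-armed problem with one known arm. We give a short, self-contained proof of both results. The hard quantity in the analysis is the expected reciprocal of a posterior tail probability. We show that averaging it over the threshold turns it into the integral of a ratio of two $t$-distribution tails, which is bounded by an elementary comparison. The same comparison gives the leading term of the regret and the negative result. The proof needs no gamma-function estimates and no explicit lower bound on posterior tails. It also improves the remainder term from $\lo((\log T)^{4/5})$ to $\lo((\log T)^{3/4})$.
\end{abstract}

\section{Introduction}
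In the multiarmed bandit problem a player repeatedly chooses among arms with unknown reward distributions. Every pull spent on learning about an inferior arm costs some reward. \citet{lai} showed that for consistent policies this cost grows at least logarithmically with time, and \citet{burnetas} determined the coefficient for models with several parameters.

Thompson sampling \citep{thompson} draws a mean for each arm from its posterior and pulls the arm with the largest draw. It attains the lower bound for Bernoulli rewards \citep{kaufmann,agrawal} and for one-parameter exponential families \citep{korda}. For normal rewards with unknown means and variances, \citet{ht} found that the answer depends on the prior: within the family $(\si^2)^{-1-\al}$, the dividing line is $\al=0$. Their proof uses Stirling's formula, upper and lower estimates of the tails of $t$-distributions, Cram\'er's theorem in two dimensions, and two double integrals evaluated by a nonlinear change of variables.

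Later work on this model has studied other policies. \citet{cowan} gave an optimal index policy with remainder $\lo((\log T)^{3/4}\log\log T)$. \citet{lee} made the reference and Jeffreys priors optimal by truncating the variance estimate. Closest to our aim, \citet{baudry} obtained a simplified analysis for a variant of TS in which posterior draws are compared with the best empirical mean. Their analysis takes upper and lower bounds on the posterior tails as its input.

In this paper we reprove the two theorems of \citet{ht} without changing the policy. We keep the standard reduction of the regret to posterior tail probabilities at a threshold \citep{agrawal,ht}. The new step is to average the reciprocal of the tail probability over the threshold before taking its expectation. For a sample of size $n$, this produces a $t$-tail with $n$ degrees of freedom divided by the posterior tail, which has $n+2\al-1$. At the point $u$ their ratio is at most $(1+u^2)^{\al-1/2}$. This bound does not depend on $n$, and it is integrable exactly when $\al<0$. None of the four tools listed above is needed.

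Sect.\,\ref{sect_pre} describes the model and the policy, and Sect.\,\ref{sect_main} states the theorems. Sect.\,\ref{sect_ineq} gives two elementary lemmas. We treat $\al<0$ in Sect.\,\ref{sect_upper} and $\al\ge0$ in Sect.\,\ref{sect_lower}.

\section{Preliminaries}\label{sect_pre}
There are $K$ arms. The $n$-th pull of arm $i$ yields $X_{i,n}\sim\mathcal{N}(\mu_i,\si_i^2)$, where $\si_i>0$, and all rewards are independent. Write $J(t)$ for the arm chosen in round $t$ and $N_i(t)$ for the number of pulls of arm $i$ before that round. Put
\[
\De_i=\max_j\mu_j-\mu_i,\qquad \De_{\max}=\max_i\De_i,\qquad
\regret(T)=\sum_{t=1}^T\De_{J(t)}.
\]

Let $Z$ be standard normal and $Q(x)=\Pr[Z>x]$. For real $\nu>0$, let $\chi_\nu$ be a positive random variable, independent of $Z$, with density proportional to $r^{\nu-1}\e^{-r^2/2}$. Set $\chi_0=0$. Then $\E[\chi_\nu^2]=\nu$ and
\begin{equation}
\E[\e^{\lambda\chi_\nu^2/2}]=(1-\lambda)^{-\nu/2}\qquad(\lambda<1).\label{mgf}
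\end{equation}
The statistics $\xb_{i,n}=\frac1n\sum_{m\le n}X_{i,m}$ and $s_{i,n}=\bigl(\frac1n\sum_{m\le n}(X_{i,m}-\xb_{i,n})^2\bigr)^{1/2}$ have the classical joint law
\begin{equation}
(\xb_{i,n}-\mu_i,\;s_{i,n})\overset{d}{=}\frac{\si_i}{\sqrt n}\,(Z,\;\chi_{n-1}).\label{law}
\end{equation}

\subsection{Asymptotic Bound}
Define
\[
\dinf(\De,\si^2)=\frac12\log\left(1+\frac{\De^2}{\si^2}\right).
\]
By \citet{burnetas}, a policy whose expected regret is $\mathrm{o}(T^a)$ for all $a>0$ and all parameter values obeys
\begin{equation}
\liminf_{T\to\infty}\frac{\E[\regret(T)]}{\log T}\ge\sum_{i:\De_i>0}\frac{\De_i}{\dinf(\De_i,\si_i^2)}.\label{bk}
\end{equation}
This bound defines asymptotic optimality. It is not used in our proofs.

\subsection{Posterior Distribution and Thompson Sampling}
Each arm has the prior density $\pi(\mu_i,\si_i^2)\propto(\si_i^2)^{-1-\al}$. This is the uniform prior on $(\mu_i,\si_i^2)$ for $\al=-1$, the reference prior for $\al=0$ and the Jeffreys prior for $\al=1/2$. Let
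\[
\nu_n=n+2\al-1.
\]
Integrating out the variance shows that, after $n$ rewards, the posterior density of $\mu_i$ is proportional to $(s_{i,n}^2+(\mu_i-\xb_{i,n})^2)^{-(\nu_n+1)/2}$. This is a shifted and scaled $t$-distribution, namely the law of $\xb_{i,n}+s_{i,n}Z/\chi_{\nu_n}$ with the data held fixed. Hence the posterior probability of $(x,\infty)$ is
\begin{equation}
p_{i,n}(x)=G_{\nu_n}\!\left(\frac{x-\xb_{i,n}}{s_{i,n}}\right),
\qquad\text{where}\quad G_\nu(u)=\E[Q(u\chi_\nu)].\label{post}
\end{equation}

TS begins with $n_0=\max\{2,3-\lceil2\al\rceil\}$ pulls of every arm, so that $\nu_{n_0}>0$. In each later round $t$ it draws $\mut_1(t),\dots,\mut_K(t)$ independently from the current posteriors and chooses $J(t)\in\arg\max_i\mut_i(t)$.

\section{Regret of Thompson Sampling}\label{sect_main}
The first theorem says that TS attains \eqref{bk} when $\al<0$.

\begin{theorem}\label{thm_upper}
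For every $\al<0$, Thompson sampling satisfies
\[
\E[\regret(T)]\le\sum_{i:\De_i>0}\frac{\De_i\log T}{\dinf(\De_i,\si_i^2)}+\lo((\log T)^{3/4}).
\]
\end{theorem}

This contains Theorem 1 of \citet{ht}, which has remainder $\lo((\log T)^{4/5})$ and is stated for a unique optimal arm. Lemma \ref{lem_finite} gives the bound with explicit constants.

The second theorem is their Theorem 2, with the exponent written out.

\begin{theorem}\label{thm_lower}
Let $\al\ge0$, $K=2$ and $\mu_1>\mu_2$. Run Thompson sampling with arm 2 known, that is, with $\mut_2(t)=\mu_2$. Then for some $\xi>0$ that does not depend on $\si_2$,
\[
\liminf_{T\to\infty}\frac{\E[\regret(T)]}{\log T}\ge\xi.
\]
If $\al>0$, then also $\liminf_{T\to\infty}\E[\regret(T)]/T^{\eta}>0$ for $\eta=2\al/\nu_{n_0}$.
\end{theorem}

The right-hand side of \eqref{bk} tends to zero with $\si_2$, so the reference prior misses the bound for small $\si_2$. For the Jeffreys prior the expected regret is at least of order $\sqrt T$.

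\section{Inequalities for Normal and $t$-Distribution Tails}\label{sect_ineq}
We use two lemmas, each proved in a few lines in the Appendix. The first compares tails with different degrees of freedom.

\begin{lemma}\label{lem_compare}
For $x,y\ge0$,
\begin{equation}
Q(x+y)\le Q\bigl(\sqrt{x^2+y^2}\bigr)\le\e^{-y^2/2}Q(x).\label{qcomp}
\end{equation}
For $u\ge0$ and $0\le a\le b$,
\begin{equation}
G_b(u)\le(1+u^2)^{-(b-a)/2}G_a(u).\label{gcomp}
\end{equation}
In particular, since $G_0=1/2$,
\begin{equation}
2G_b(u)\le(1+u^2)^{-b/2}.\label{gtail}
\end{equation}
\end{lemma}

The second is the usual Chernoff bound.

\begin{lemma}\label{lem_chernoff}
For $\ep>0$, each of the events $\{\xb_{i,n}>\mu_i+\ep\}$ and $\{s_{i,n}>\si_i+\ep\}$ has probability at most $\e^{-n\ep^2/(2\si_i^2)}$.
\end{lemma}

\begin{remark}
We claim no novelty for these lemmas. Inequality \eqref{qcomp} is familiar in coding theory \citep{viterbi}, and \eqref{gcomp} is obtained by averaging it. Ratios of $t$-tails in the standard normalization are studied by \citet{pinelis}.
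\end{remark}

\section{Analysis for Conservative Priors}\label{sect_upper}
Theorem \ref{thm_upper} follows from a finite-time bound.

\begin{lemma}\label{lem_finite}
Let $\al<0$, and let arm 1 be optimal with $(\mu_1,\si_1)=(0,1)$. For $0<\ep<\min_{i:\De_i>0}\De_i/3$,
\begin{align*}
\E[\regret(T)]
&\le\sum_{i:\De_i>0}\De_i\left(n_0+1+\frac{1+\log T}{\dinf(\De_i-3\ep,(\si_i+\ep)^2)}+\frac{4\si_i^2}{\ep^2}\right)\\
&\quad+\De_{\max}\left(1+\frac1{\dinf(\ep,(1+\ep)^2)}+\frac4{\ep^2}+\frac{2+1/|\al|}{\ep^3}\right).
\end{align*}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm_upper}]
An increasing affine map applied to all rewards acts in the same way on the posterior draws. It changes neither the law of the chosen arms nor $\dinf(\De_i,\si_i^2)$, so we may normalize as in Lemma \ref{lem_finite}. As $\ep\to0$, the bound in that lemma is
\[
\sum_{i:\De_i>0}\frac{\De_i\log T}{\dinf(\De_i,\si_i^2)}+\lo(\ep\log T+\ep^{-3}).
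\]
Take $\ep=(\log T)^{-1/4}$.
\end{proof}

We derive Lemma \ref{lem_finite} from two estimates, each concerning a single arm. The first controls the cost of underestimating the optimal arm. It is the only place where $\al<0$ is needed.

\begin{lemma}\label{lem_key}
Let $\al<0$ and $(\mu_1,\si_1)=(0,1)$. For $\ep>0$,
\[
\sum_{n\ge n_0}\E\left[\frac{\idx{\xb_{1,n}<-2\ep}}{p_{1,n}(-2\ep)}\right]\le\frac{2+1/|\al|}{\ep^3}.
\]
\end{lemma}

The second bounds the posterior mass away from the true mean. We apply it to optimal and suboptimal arms alike.

\begin{lemma}\label{lem_mass}
Fix an arm $i$, numbers $\ep,d>0$ and $T\ge1$. Let $(q_n)$ be either of the sequences $p_{i,n}(\mu_i+\ep+d)$ and $1-p_{i,n}(\mu_i-\ep-d)$. Then
\[
\sum_{n\ge n_0}\E[\min\{1,2Tq_n\}]\le1+\frac{1+\log T}{\dinf(d,(\si_i+\ep)^2)}+\frac{4\si_i^2}{\ep^2}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem_finite}]
We follow the reduction of \citet{agrawal} and \citet{ht}. Write $p_{i,n}=p_{i,n}(-2\ep)$ and $\eL(t)=\{\max_j\mut_j(t)\le-2\ep\}$. With sums over $t$ running through $Kn_0<t\le T$,
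\begin{equation}
\regret(T)\le\sum_{i:\De_i>0}\De_i\Bigl(n_0+\sum_t\idx{J(t)=i,\ \mut_i(t)>-2\ep}\Bigr)+\De_{\max}\sum_t\idx{\eL(t)}.\label{split}
\end{equation}
For each pair $(i,n)$, the event $\{J(t)=i,\,N_i(t)=n\}$ occurs in at most one round. Let $\F_t$ be generated by all the rewards, observed or not, and the posterior draws before round $t$. Given $\F_t$, the draws of round $t$ are independent, and $\mut_i(t)>-2\ep$ has probability $p_{i,N_i(t)}$.

Given the rewards, a union bound shows that $\{N_i(t)=n,\,\mut_i(t)>-2\ep\}$ occurs for some $t$ with probability at most $\min\{1,Tp_{i,n}\}$. Therefore
\[
\sum_t\Pr[J(t)=i,\ \mut_i(t)>-2\ep]\le\sum_{n\ge n_0}\E[\min\{1,Tp_{i,n}\}].
\]
Lemma \ref{lem_mass} with $d=\De_i-3\ep$ now gives the first line of the claimed bound.

For the last sum in \eqref{split}, let $w_t=\Pr[\max_{j\ne1}\mut_j(t)\le-2\ep\mid\F_t]$. On $\{N_1(t)=n\}$,
\[
\Pr[\eL(t)\mid\F_t]=(1-p_{1,n})w_t,\qquad\Pr[J(t)=1\mid\F_t]\ge p_{1,n}w_t.
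\]
It follows that
\[
\sum_t\Pr[\eL(t)]
\le\sum_{n\ge n_0}\E\left[\frac{1-p_{1,n}}{p_{1,n}}\sum_t\idx{J(t)=1,\ N_1(t)=n}\right]
\le\sum_{n\ge n_0}\E\left[\frac{1-p_{1,n}}{p_{1,n}}\right].
\]
Since $p_{1,n}\ge1/2$ whenever $\xb_{1,n}\ge-2\ep$,
\[
\frac{1-p_{1,n}}{p_{1,n}}\le\min\{1,2(1-p_{1,n})\}+\frac{\idx{\xb_{1,n}<-2\ep}}{p_{1,n}}.
\]
Apply Lemma \ref{lem_mass} with $T=1$ and $d=\ep$ to the first term, and Lemma \ref{lem_key} to the second. This gives the second line of the bound.
\end{proof}

We now come to the averaging argument.

\begin{proof}[Proof of Lemma \ref{lem_key}]
Fix $n\ge n_0$ and drop the subscripts $(1,n)$. The function $1/p$ is increasing, so $1/p(-2\ep)$ is at most its average over $(-2\ep,-\ep)$. Using this and substituting $x=\xb+su$ in \eqref{post}, we get
\begin{equation}
\frac{\idx{\xb<-2\ep}}{p(-2\ep)}
\le\frac1\ep\int_{\mathbb{R}}\frac{\idx{\xb<x<-\ep}}{p(x)}\,\rd x
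=\frac1\ep\int_0^\infty\frac{s\,\idx{\xb<-\ep-su}}{G_{\nu_n}(u)}\,\rd u.\label{average}
\end{equation}
Only the numerator of the last integrand is random. By \eqref{law} and \eqref{qcomp}, its expectation is
\[
\E\left[\frac{\chi_{n-1}}{\sqrt n}\,Q(u\chi_{n-1}+\ep\sqrt n)\right]
\le\e^{-n\ep^2/2}\,\E\left[\frac{\chi_{n-1}}{\sqrt n}\,Q(u\chi_{n-1})\right]
=\e^{-n\ep^2/2}\,\frac{\E[\chi_{n-1}]}{\sqrt n}\,G_n(u).
\]
The equality holds because weighting the density of $\chi_{n-1}$ by $r$ and renormalizing gives the density of $\chi_n$. Now $\E[\chi_{n-1}]\le\sqrt n$ and $n-\nu_n=1-2\al$. By Tonelli's theorem and \eqref{gcomp},
\[
\E\left[\frac{\idx{\xb<-2\ep}}{p(-2\ep)}\right]
\le\frac{\e^{-n\ep^2/2}}{\ep}\int_0^\infty\frac{G_n(u)}{G_{\nu_n}(u)}\,\rd u
\le\frac{\e^{-n\ep^2/2}}{\ep}\int_0^\infty(1+u^2)^{\al-1/2}\,\rd u.
\]
The last integral is at most $1+\int_1^\infty u^{2\al-1}\rd u=1+1/(2|\al|)$. Summing over $n$ with $\sum_{n\ge1}\e^{-n\ep^2/2}\le2/\ep^2$ proves the lemma.
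\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_mass}]
Changing the sign of the rewards exchanges the two sequences, so let $q_n=p_{i,n}(\mu_i+\ep+d)$. Put $D=\dinf(d,(\si_i+\ep)^2)$. Outside the two events of Lemma \ref{lem_chernoff}, \eqref{post} and \eqref{gtail} give
\[
2q_n\le2G_{\nu_n}\!\left(\frac d{\si_i+\ep}\right)\le\e^{-\nu_nD}\le\e^{-(n-n_0)D}.
\]
The sum in the lemma is therefore at most
\[
\sum_{k\ge0}\min\{1,T\e^{-kD}\}+\sum_{n\ge1}2\e^{-n\ep^2/(2\si_i^2)}
\le1+\int_0^\infty\min\{1,T\e^{-xD}\}\,\rd x+\frac{4\si_i^2}{\ep^2},
\]
and the integral equals $(1+\log T)/D$.
\end{proof}

\section{Analysis for Optimistic Priors}\label{sect_lower}
TS can neglect the optimal arm for a long time if its first rewards are low and close together. This mechanism underlies the proof of \citet{ht} and is discussed by \citet{lee}. We bound the probability of such a start directly.

\begin{proof}[Proof of Theorem \ref{thm_lower}]
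Normalize so that $(\mu_1,\si_1)=(0,1)$. Write $n=n_0$, $\nu=\nu_{n_0}$ and $\eta=2\al/\nu\in[0,1)$. For an integer $k\ge1$, let
\[
\mathcal{E}_k=\{\xb_{1,n}\le\mu_2-1,\ s_{1,n}\le k^{-1/\nu}\}.
\]
By \eqref{law} the two conditions are independent, and on $(0,1]$ the density of $s_{1,n}$ is at least a positive multiple of $r^{n-2}$. Hence
\[
\Pr[\mathcal{E}_k]\ge c\,k^{-(n-1)/\nu}=c\,k^{\eta-1},
\]
where $c>0$ depends only on $n$ and $\mu_2$.

On $\mathcal{E}_k$, \eqref{post} and \eqref{gtail} give $p_{1,n}(\mu_2)\le G_\nu(k^{1/\nu})\le1/(2k)$. Given rewards in $\mathcal{E}_k$, arm 2 is therefore chosen in all of the first $k$ rounds after the initialization with probability $(1-p_{1,n}(\mu_2))^k\ge1/2$. Thus, for $T>2n$,
\[
\E[\regret(T)]\ge\De_2\sum_{k=1}^{T-2n}\Pr[J(2n+k)=2]\ge\frac{c\De_2}{2}\sum_{k=1}^{T-2n}k^{\eta-1}.
\]
The last sum is at least $\log(T-2n)$ and at least $(T-2n)^\eta$, which proves both claims.
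\end{proof}

\section{Conclusion}
We derived both theorems of \citet{ht} from one comparison of $t$-tails and a Chernoff bound. After averaging over the threshold, the condition $\al<0$ appears as the integrability of $(1+u^2)^{\al-1/2}$, and the remainder improves to $\lo((\log T)^{3/4})$.

The averaging step \eqref{average} uses only the location-scale form of the posterior. It would be interesting to know which other location-scale models admit a comparison like \eqref{gcomp}.

\appendix
\section*{Appendix: Proof of Lemmas}

\begin{proof}[Proof of Lemma \ref{lem_compare}]
The first inequality in \eqref{qcomp} holds because $Q$ is decreasing. For the second, substitute $\sqrt{z^2+y^2}$ for the variable of integration:
\[
Q\bigl(\sqrt{x^2+y^2}\bigr)=\int_x^\infty\frac{\e^{-(z^2+y^2)/2}}{\sqrt{2\pi}}\,\frac{z}{\sqrt{z^2+y^2}}\,\rd z\le\e^{-y^2/2}Q(x).
\]
By \eqref{mgf}, $\chi_b^2$ has the law of $\chi_a^2+\chi_{b-a}^2$ with independent summands. Apply \eqref{qcomp} with $x=u\chi_a$ and $y=u\chi_{b-a}$, and take expectations:
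\[
G_b(u)\le\E\bigl[\e^{-u^2\chi_{b-a}^2/2}\bigr]G_a(u)=(1+u^2)^{-(b-a)/2}G_a(u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_chernoff}]
The first event has probability $Q(\ep\sqrt n/\si_i)$, and \eqref{qcomp} with $x=0$ applies. For the second, put $r=1+\ep/\si_i$. Markov's inequality and \eqref{mgf} with $\lambda=1-r^{-2}$ give
\[
\Pr[\chi_{n-1}^2>nr^2]\le r^{n-1}\e^{-n(r^2-1)/2}\le\e^{-n(r-1)^2/2},
\]
where the last step uses $1\le r\le\e^{r-1}$.
\end{proof}

\end{document}
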